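\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Projections of cartesian products]{A short proof of the L\'opez--Moreira theorem on projections of cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_i\subset\R^{m_i}$, $1\le i\le n$, be Borel sets and let $\pi$ be a linear map of $\R^{m_1}\times\dots\times\R^{m_n}$ onto $\R^k$. Rotate and dilate each $K_i$ independently, and apply $\pi$ to the product. L\'opez and Moreira showed that the size of the typical image is governed by
$$\m=\min_{I\neq\emptyset}\Big\{\sum_{i\in I}\dim_H K_i+\dim\pi\Big(\bigoplus_{i\notin I}\R^{m_i}\Big)\Big\}.$$
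The image has positive Lebesgue measure if $\m>k$. It has dimension $\m$ if $\m\le k$ and the dimension of the product is the sum of the dimensions of the factors. We give a short proof that uses neither the Fourier transform nor polyhedra: we choose one basis greedily and integrate the inequalities defining $\m$ over the scales. The same lemma also gives the Sobolev estimate of L\'opez and Moreira.
\end{abstract}

\maketitle

\section{Introduction}

A typical orthogonal projection of a Borel set $E\subset\R^N$ onto a $k$-plane is as large as it can be. It has Hausdorff dimension $\dim_H E$ when $\dim_H E\le k$, and positive $k$-dimensional measure when $\dim_H E>k$. In the plane this is due to Marstrand \cite{Mar}. Kaufman \cite{Kau} found a proof by energies, and Mattila \cite{Mat75} treated all dimensions. Peres and Schlag \cite{PS} extended the theorem to smooth transversal families of maps. L\'opez, Moreira and Silva \cite{LMS} gave a version for transversal families on metric spaces, with no harmonic analysis.

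This note concerns a family which need not be transversal. Fix a surjective linear map $\pi:\R^{m_1}\times\dots\times\R^{m_n}\to\R^k$, with $k\ge1$. For $I\subset[n]=\{1,\dots,n\}$ write
$$E_I=\bigoplus_{i\in I}\R^{m_i},\qquad r(I)=\dim\pi(E_I).$$
Give $\Lambda=\prod_{i=1}^n(\R\times SO(m_i))$ the product $d\la$ of the Lebesgue and Haar measures. For $\la=(t_1,O_1,\dots,t_n,O_n)\in\Lambda$ and $x=(x^1,\dots,x^n)$, put
$$\pi_\la(x)=\pi(t_1O_1x^1,\dots,t_nO_nx^n).$$

\begin{thm}[L\'opez--Moreira \cite{LM}]\label{main}
Let $K=K_1\times\dots\times K_n$, where the $K_i\subset\R^{m_i}$ are nonempty Borel sets, and let
$$\m=\min_{\emptyset\ne I\subset[n]}\Big\{\sum_{i\in I}\dim_H K_i+r(I^c)\Big\}.$$

\emph{(i)} If $\m>k$, then $\mathcal L^k(\pi_\la(K))>0$ for almost every $\la$.

\emph{(ii)} If $\m\le k$, then $\dim_H\pi_\la(K)\ge\m$ for almost every $\la$. If in addition $\dim_H K=\sum_i\dim_H K_i$, then $\dim_H\pi_\la(K)=\m$ for almost every $\la$.
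\end{thm}

The proof in \cite{LM}, the only one we know of, goes through a Sobolev estimate. It bounds a Fourier integral once for each suitable independent set of columns of $\pi$, and then takes a weighted geometric mean of these bounds. The existence of the weights is the Weights Lemma \cite[Lemma 2.4]{LM}. It is proved by classifying the vertices of a polyhedron, by induction on $n$, and applying the decomposition theorem for polyhedra.

We avoid all of these steps by estimating directly the probability that $|\pi_\la(x)|\le\delta$. For a given $x$ one basis of columns suffices, namely the one that prefers the factors in which $|x^i|$ is largest. At each scale $t$, the inequality for the single set $I=\{i:|x^i|\le t\}$ bounds from below the number of basis vectors that come from factors with $|x^i|>t$. Integrating against $dt/t$ gives the estimate. The Sobolev estimate is then not needed, but we recover it afterwards (Theorem \ref{sobolev}).

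Several ingredients are borrowed. The Gaussian weight on $\Lambda$ and the use of bases of columns come from \cite{LM}. The passage from a probability estimate to a projection theorem is that of Kaufman and Mattila; see \cite[Chapter 9]{Mat95} and \cite{LMS}. The greedy basis and its analysis by level sets are classical in matroid theory \cite{Edm70,Edm71}. Products like the left side of \eqref{greedy} occur in the theory of self-affine sets \cite{JPS}, where Feng and Xie \cite{FX} also use pivot columns to study projections. Our contribution is the observation that the greedy argument can replace the Weights Lemma.

\section{Statement of the main results}

For a finite Borel measure $\nu$ on a euclidean space, let $I_a(\nu)=\iint|u-u'|^{-a}\,d\nu\,d\nu$. Throughout, $0^0=1$, and $0^{-a}=a/0=\infty$ for $a>0$. We quote three standard facts from \cite{Mat95}.

\begin{itemize}
\item[(A)] If $F$ is Borel and $0<a<\dim_H F$, then some probability measure with compact support in $F$ has finite $a$-energy. Conversely, a compact set carrying such a measure has dimension at least $a$ (Theorem 8.9).
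\item[(B)] If $\nu$ is a finite Borel measure on $\R^k$ and $\liminf_{\delta\to0}\delta^{-k}\nu(B(u,\delta))<\infty$ for $\nu$-almost every $u$, then $\nu\ll\mathcal L^k$ (Theorem 2.12).
\item[(C)] For nonempty Borel sets, $\dim_H(F\times F')\ge\dim_H F+\dim_H F'$, with equality if $F'$ is a vector space (Theorem 8.10).
\end{itemize}

For $d,z\in[0,\infty)^n$ we write $d(I)=\sum_{i\in I}d_i$ and $z^{-d}=\prod_i z_i^{-d_i}$.

\begin{defn}
A pair $(d,s)$, with $d\in[0,\infty)^n$ and $s\ge0$, is \emph{admissible} if
$$d(I)+r(I^c)\ge s\qquad\text{for all }I\subset[n].$$
The case $I=\emptyset$ says that $s\le k$.
\end{defn}

Let $\PP$ be the probability measure on $\Lambda$ whose density is proportional to $\prod_i|t_i|^{m_i-1}e^{-t_i^2/2}$. It has the same null sets as $d\la$. The following estimate takes the place of transversality.

\begin{thm}\label{key}
There is $C=C(\pi)$ such that, if $(d,s)$ is admissible, $|x^i|\le1$ for all $i$, and $\delta>0$, then
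$$\PP\{\la:|\pi_\la(x)|\le\delta\}\le C\delta^s\prod_{i=1}^n|x^i|^{-d_i}.$$
\end{thm}

The matrix of $\pi$ has $n$ blocks of columns, one for each factor. Given $z\in[0,\infty)^n$, we assign to each column $v$ in the $i$th block the \emph{size} $w(v)=z_i$.

\begin{lem}[Greedy Lemma]\label{lemma}
For every $z\in[0,1]^n$ there is a basis $v_1,\dots,v_k$ of $\R^k$, made of columns of $\pi$, whose sizes $w_1\ge\dots\ge w_k$ satisfy
\begin{equation}\label{greedy}
\prod_{j=1}^k\min\Big(1,\frac{\delta}{w_j}\Big)\le\delta^s z^{-d}
\end{equation}
for all admissible $(d,s)$ and all $\delta>0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\theta<1$, $d_i=\theta\dim_H K_i$ and $s=\min(k,\theta\m)$. Then $(d,s)$ is admissible. Choose probability measures $\mu_i$ with compact support in $K_i$ and $I_{d_i}(\mu_i)<\infty$, using (A) if $d_i>0$ and a point mass if $d_i=0$. After restricting to a ball and normalizing, each support has diameter at most $1$. Let $\mu=\mu_1\times\dots\times\mu_n$ and $\nu_\la=(\pi_\la)_*\mu$. The support of $\nu_\la$ is a compact subset of $\pi_\la(K)$. Put
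$$N_\la(\delta)=\int\nu_\la(B(u,\delta))\,d\nu_\la(u)=(\mu\times\mu)\{(x,y):|\pi_\la(x-y)|\le\delta\}.$$
By Fubini's theorem and Theorem \ref{key},
\begin{equation}\label{mean}
\int N_\la(\delta)\,d\PP\le M\delta^s,\qquad M=C\prod_i I_{d_i}(\mu_i)<\infty.
\end{equation}

(i) Take $\theta$ so close to $1$ that $s=k$. Fatou's lemma and \eqref{mean} give
$$\iint\liminf_{\delta\to0}\delta^{-k}\nu_\la(B(u,\delta))\,d\nu_\la(u)\,d\PP\le M.$$
By (B), for almost every $\la$ we have $\nu_\la\ll\mathcal L^k$, and so $\mathcal L^k(\pi_\la(K))>0$.

(ii) For the lower bound we may assume $\m>0$. Now $s=\theta\m$. With $a=\theta s$, \eqref{mean} and $N_\la\le1$ give
$$\int I_a(\nu_\la)\,d\PP=a\int_0^\infty\delta^{-a-1}\int N_\la(\delta)\,d\PP\,d\delta\le\frac{aM}{s-a}+1.$$
By (A), $\dim_H\pi_\la(K)\ge\theta^2\m$ for almost every $\la$. Let $\theta\to1$ along a sequence.

For the upper bound, let $I$ attain the minimum $\m$ and put $K_I=\prod_{i\in I}K_i$. By (C) and the additional hypothesis,
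$$\dim_H K_I+\sum_{i\notin I}\dim_H K_i\le\dim_H K=\sum_{i=1}^n\dim_H K_i,$$
so $\dim_H K_I\le\sum_{i\in I}\dim_H K_i$. For every $\la$, the set $\pi_\la(K)$ lies in $\pi_\la(K_I)+\pi(E_{I^c})$, which is a linear image of $K_I\times\pi(E_{I^c})$. By (C) again, $\dim_H\pi_\la(K)\le\dim_H K_I+r(I^c)\le\m$.
\end{proof}

The Greedy Lemma also yields the estimate from which Theorem \ref{main} was deduced in \cite{LM}. For a finite Borel measure $\mu$ on $\R^{m_1}\times\dots\times\R^{m_n}$, let $\nu_\la=(\pi_\la)_*\mu$, $\widehat{\nu_\la}(\xi)=\int e^{-i\xi\cdot u}\,d\nu_\la(u)$, and
$$I_d(\mu)=\iint\prod_i|x^i-y^i|^{-d_i}\,d\mu(x)\,d\mu(y).$$

\begin{thm}[{compare \cite[Theorem 2.3]{LM}}]\label{sobolev}
Let $d\in[0,\infty)^n$, and suppose that $\sigma=\min_{I\ne\emptyset}\{d(I)+r(I^c)\}$ is not one of $0,1,\dots,k-1$. There are vectors $d^1,\dots,d^n$ with $0\le d^l\le d$ coordinatewise, all equal if $\sigma\le k$, such that for every finite Borel measure $\mu$
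$$S(\mu):=\int_\Lambda\int_{\R^k}|\xi|^{\sigma-k}|\widehat{\nu_\la}(\xi)|^2\,d\xi\,d\PP\le C(\pi,\sigma)\max_l I_{d^l}(\mu).$$
In particular, $S(\mu)\le C(\pi,\sigma)I_d(\mu)$ if the support of $\mu$ has diameter at most $1$.
\end{thm}

\begin{rem}
In \cite{LM} a single vector $d'\le d$ is stated also for $\sigma>k$. In that case the vector produced by the proof there depends on which $|x^i-y^i|$ is smallest, so the proof gives the form above. The difference does not affect Theorem \ref{main}, but a single vector cannot serve for all measures.

Indeed, take $n=k=m_1=m_2=2$, $\pi(x^1,x^2)=(x^1_1,x^2_1)$ and $d=(\frac32,\frac32)$, so that $\sigma=\frac52$. Let $\mu$ be the law of $(ag_1,bg_2)$, where $a,b>0$ and $g_1,g_2$ are independent standard Gaussian vectors in $\R^2$. Then $|\widehat{\nu_\la}(\xi)|^2=\exp(-a^2t_1^2\xi_1^2-b^2t_2^2\xi_2^2)$. Since $2|\xi|^{1/2}\ge|\xi_1|^{1/2}+|\xi_2|^{1/2}$, scaling gives, for any $d'\le d$,
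$$S(\mu)\ge c\,(a^{-3/2}b^{-1}+a^{-1}b^{-3/2}),\qquad I_{d'}(\mu)=c'a^{-d'_1}b^{-d'_2},$$
with $c>0$ and $c'<\infty$ independent of $a,b$. A bound $S(\mu)\le CI_{d'}(\mu)$ for all $a,b$ would force both $d'=(\frac32,1)$ and $d'=(1,\frac32)$.
\end{rem}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{key}]
Put $z_i=|x^i|$. Under $\PP$ the vectors $t_iO_ix^i$ are independent, and $t_iO_ix^i$ is distributed as $z_ig_i$, with $g_i$ a standard Gaussian vector in $\R^{m_i}$. For $m_i\ge2$ this is the Gaussian measure written in polar coordinates; for $m_i=1$, $t_i$ is itself standard Gaussian. Hence
\begin{equation}\label{law}
\pi_\la(x)\quad\text{is distributed as}\quad X=\sum_v w(v)\gamma_v\,v,
\end{equation}
where $v$ runs over the columns of $\pi$ and the $\gamma_v$ are independent standard Gaussian variables.

Let $B$ be the matrix whose columns are the basis $v_1,\dots,v_k$ of Lemma \ref{lemma}. Condition on the $\gamma_v$ of all the other columns of $\pi$. The coordinates of $B^{-1}X$ are then $b_j+w_j\gamma_{v_j}$, with constants $b_j$. If $|X|\le\delta$, then
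$$|b_j+w_j\gamma_{v_j}|\le\|B^{-1}\|\delta\qquad(j=1,\dots,k).$$
These $k$ events are independent. The Gaussian density is less than $1/2$, so the $j$th event has probability at most $\min(1,\|B^{-1}\|\delta/w_j)$. There are only finitely many possible matrices $B$, so
$$\PP\{|\pi_\la(x)|\le\delta\}\le C(\pi)\prod_j\min(1,\delta/w_j)\le C(\pi)\,\delta^sz^{-d}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma}]
List the columns of $\pi$ from the largest size to the smallest, and keep each column that is not in the span of the earlier ones. As $\pi$ is surjective, the columns kept form a basis $v_1,\dots,v_k$. For $t>0$ let $I_t=\{i:z_i\le t\}$. The columns of size greater than $t$ are an initial segment of the list, so those kept among them form a basis of their span $\pi(E_{I_t^c})$. Thus
$$\#\{j:w_j>t\}=r(I_t^c)\ge s-\sum_{i:\,z_i\le t}d_i.$$
If $\delta\le1$, integrate this inequality against $dt/t$ over $(\delta,1)$:
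$$\sum_j\log\max\Big(1,\frac{w_j}{\delta}\Big)\ge s\log\frac1\delta-\sum_i d_i\log\frac1{\max(z_i,\delta)}.$$
Changing signs and exponentiating gives \eqref{greedy}, since $\max(z_i,\delta)^{-d_i}\le z_i^{-d_i}$. If $\delta>1$, the right side of \eqref{greedy} is at least $1$ and there is nothing to prove.
\end{proof}

Theorem \ref{main} is now completely proved. What follows concerns only Theorem \ref{sobolev}.

\begin{proof}[Proof of Theorem \ref{sobolev}]
\emph{The exponents.} Let $s=\min(\sigma,k)$, fix $l\in[n]$, and let $e_l$ be the $l$th unit vector of $\R^n$. The vector $d-(\sigma-s)e_l$ is nonnegative, because $d_l\ge\sigma-k$, and it forms an admissible pair with $s$. Among all $p$ with $0\le p\le d-(\sigma-s)e_l$ and $(p,s)$ admissible, choose one with least sum, and set $d^l=p+(\sigma-s)e_l$. If $\sigma\le k$, we use the same $p$ for all $l$.

We check that $p([n])=s$, by a standard argument for polymatroids \cite{Edm70}. Let $f(I)=p(I)+r(I^c)$, so $f\ge s$, and call $I$ tight if $f(I)=s$. The dimension formula for subspaces gives $f(I\cup J)+f(I\cap J)\le f(I)+f(J)$, so a union of tight sets is tight. By minimality, each $i$ with $p_i>0$ lies in a tight set. So $p$ is zero or is supported on one tight set, and in both cases $p([n])\le s$. Also $p([n])=f([n])\ge s$.

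Therefore \eqref{greedy} for the pair $(p,s)$ is unchanged when $z$ and $\delta$ are multiplied by the same positive number. For this pair, Lemma \ref{lemma} thus holds for all $z\in[0,\infty)^n$.

\emph{The kernel.} As in \cite{LM}, we expand $|\widehat{\nu_\la}(\xi)|^2$ as a double integral and average over $\la$. By \eqref{law}, which is valid for all $x$, we obtain $S(\mu)=\iint H(z)\,d\mu(x)\,d\mu(y)$, where $z_i=|x^i-y^i|$ and
$$H(z)=\int_{\R^k}|\xi|^{\sigma-k}\exp\Big(-\frac12\sum_v w(v)^2(v\cdot\xi)^2\Big)\,d\xi.$$
It suffices to show that $H(z)\le Cz^{-d^l}$ when $z_l=\min_iz_i$. Here and below, $C$ depends only on $\pi$ and $\sigma$. We may assume $z_l>0$: otherwise add $\varepsilon$ to every $z_i$ and use monotone convergence as $\varepsilon\downarrow0$.

Take the basis of Lemma \ref{lemma} and let $q=\min(\lceil\sigma\rceil,k)$. Keep only the columns $v_1,\dots,v_q$ in the exponential, and substitute $\zeta_j=\max(w_j,w_q)\,v_j\cdot\xi$ for $1\le j\le k$. (Compare \cite{Fal,LM}.) Then
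$$d\xi\le Cw_q^{-k}\prod_j\min(1,w_q/w_j)\,d\zeta,\qquad |\xi|^{\sigma-k}\le Cw_q^{k-\sigma}|\zeta'|^{\sigma-k},$$
where $\zeta'=\zeta$ if $\sigma\ge k$, and $\zeta'=(\zeta_q,\dots,\zeta_k)$ if $\sigma<k$. The remaining integral
$$\int_{\R^k}|\zeta'|^{\sigma-k}e^{-(\zeta_1^2+\dots+\zeta_q^2)/2}\,d\zeta$$
is finite. This is clear if $\sigma\ge k$, since then $q=k$. If $\sigma<k$, then $q-1<\sigma<q$. Integrating $|\zeta'|^{\sigma-k}$ in $\zeta_{q+1},\dots,\zeta_k$ gives a finite multiple of $|\zeta_q|^{\sigma-q}$, which is integrable against the Gaussian.

Finally, \eqref{greedy} with $\delta=w_q$, together with $w_q\ge z_l$, gives
$$H(z)\le Cw_q^{-\sigma}\prod_j\min(1,w_q/w_j)\le Cw_q^{s-\sigma}z^{-p}\le Cz_l^{s-\sigma}z^{-p}=Cz^{-d^l}.\qedhere$$
\end{proof}

\end{document}
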